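\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Toy pyramids for the Trudinger--Moser functional\\ by one minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Costa and Tintarev \cite{CT} disproved a conjecture of Adimurthi and Struwe by showing that the functional
\begin{equation}\label{model}
J(u)=\frac12\int_\Omega|\nabla u|^2\ud x-\frac1{8\pi}\int_\Omega(e^{4\pi u^2}-1)\ud x
\end{equation}
and its analogues with other critical nonlinearities have noncompact Palais--Smale sequences at every level $c>\frac12$, with Moser--Carleson--Chang towers as concentration profiles. We give a short proof. If $U_k$ is a concentrating tower and $\Phi$ is the nonlinear term of $J$, the required sequence consists of minimizers of $\frac12\|\nabla(u-2U_k)\|_2^2+\Phi(u)$. The argument covers all towers at once, including those that change sign, on any bounded planar domain and under weaker growth assumptions.
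\par\noindent
2020 {\em Mathematics Subject Classification.} Primary 35J20, 35J61; Secondary 35B33, 49J45, 58E05.
\end{abstract}

\section{Introduction}
In the plane, critical growth on the Sobolev space $H^1_0$ is exponential, as the inequality of Trudinger \cite{Trudinger} and Moser \cite{Moser} shows. This changes the way compactness is lost. For the critical power in dimension $N\ge3$, a Palais--Smale sequence loses energy only through rescaled solutions of a limit equation (Struwe \cite{Struwe}). Several results suggested a similar quantization for \eqref{model}. Adimurthi \cite{Adi} proved compactness below the level $\frac12$, Adimurthi and Prashanth \cite{AP} found noncompact sequences at the levels $\frac n2$, and Druet \cite{Druet} proved quantization for exact solutions. The conjecture arising from the work of Adimurthi and Struwe \cite{AS} was that the Palais--Smale condition fails only at the levels $\frac n2$.

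Costa and Tintarev \cite{CT} showed that it fails at every level $c>\frac12$. (For the Liouville functional, by contrast, Malchiodi, Malizia and Martinazzi \cite{MMM} have recently proved that Palais--Smale sequences are quantized.) The sequences of \cite{CT} concentrate under the dilations $u(r)\mapsto s^{1/2}u(r^{1/s})$ studied in \cite{AOT,AT,BMM}. Their profiles, called towers, equal $\pm(\frac1{2\pi}\log\frac1r)^{1/2}$ on a closed set $C$ of radii and are harmonic elsewhere.

A dilated tower need not be a Palais--Smale sequence, and the problem is to find a vanishing correction that turns it into one. In \cite{CT} this is done for positive towers on the disk, in three cases. For finite $C$, the correction comes from the implicit function theorem and is checked by Laplace asymptotics and a criterion from \cite{AP}. Null sets are approximated by finite ones. For an interval, a second correction is glued to the first across thin layers. General towers are deferred in \cite[Remark 5.3]{CT}.

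Here the correction is never computed. Write $J(u)=\frac12\|u\|^2-\Phi(u)$, let $U_k$ be the dilated tower, and let $u_k$ minimize the coercive functional
\[
\tfrac12\|u-2U_k\|^2+\Phi(u).
\]
Its Euler--Lagrange equation is the identity
\[
J'(u_k)=2(u_k-U_k).
\]
So it is enough to show that $u_k-U_k\to0$, and this follows by comparing $u_k$ with $\theta U_k$, $\theta<1$.

The device comes from convex analysis. For convex $\Phi$, the minimizer is Moreau's proximal point \cite{Moreau}, and proximal points are the standard way to approximate subgradients in Attouch's theorem \cite{Attouch}. What we add is the observation that this device fits the present problem. Under dilation, $\Phi$ becomes the constraint $|u(r)|\le(\frac1{2\pi}\log\frac1r)^{1/2}$, and a tower $\mu$ is the projection of $2\mu$ onto the constraint set. The proof quotes no result from convex analysis or from \cite{CT}.

Section 2 describes the towers and the nonlinearity. Section 3 contains two elementary estimates and deduces from them, following \cite{CT}, that the nonzero profiles of radial critical sequences are towers. In Section 4 we prove the main result, Theorem~\ref{main}: every tower $\mu$ is the profile of a critical sequence at the level $\frac12\|\mu\|^2$, and these levels fill $[\frac12,\infty)$. The last two sections are supplements. Section 5 shows that on the disk the correction can be made small in $C^1$, which \cite{CT} obtains for finite $C$. With it, Theorems 4.3, 5.1 and 5.2 of \cite{CT} are recovered in full. Section 6 shows by an example that the converse statement, that profiles are towers, does not extend to all nonradial sequences.

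\section{Definitions and assumptions}
Let $\Omega\subset\R^2$ be a bounded domain. We assume that it contains the unit disk $B$. This is arranged by a translation and a dilation, which only multiply the nonlinearity by a positive constant. Functions in $H^1_0(\Omega)$ are extended by zero, $\|u\|=\|\nabla u\|_2$, and the associated inner product $\ip{\cdot}{\cdot}$ identifies derivatives with gradients. The letter $M$ denotes constants that may change from line to line.

We describe radial functions in Moser's logarithmic variable. Let $H$ be the Hilbert space of locally absolutely continuous functions $w$ on $[0,\infty)$ with $w(0)=0$ and $\|w\|^2=\int_0^\infty (w')^2\ud t<\infty$. By the Cauchy--Schwarz inequality, bounded subsets of $H$ are equicontinuous, and every $w\in H$ satisfies
\begin{equation}\label{little}
w(t)=o(\sqrt t)\quad\text{as }t\to0\text{ and as }t\to\infty.
\end{equation}
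For $s>0$ put
\[
T_sw(x)=\sqrt{\frac s{2\pi}}\;w\Big(\frac1s\log^+\frac1{|x|}\Big).
\]
This is an isometry of $H$ onto the radial subspace of $H^1_0(B)$; in the notation of \cite{CT}, $T_s=\delta_{1/s}T_1$. By \eqref{little}, $T_sw(x)\to0$ as $s\to\infty$ for every $x\ne0$.

\begin{definition}[\cite{CT}]
Let $C_+,C_-$ be closed subsets of $(0,\infty)$ with $C=C_+\cup C_-\neq\emptyset$. A function $\mu\in H$ is a {\em Moser--Carleson--Chang tower}, or simply a {\em tower}, if $\mu(t)=\pm\sqrt t$ on $C_\pm$ and $\mu$ is affine on each component of $(0,\infty)\setminus C$.
\end{definition}

The corresponding function on the disk is $T_1\mu$. By continuity and \eqref{little}, the sets $C_\pm$ must be disjoint and compact. Conversely, any such pair defines exactly one tower. It is Lipschitz, linear on $[0,\min C]$ and constant on $[\max C,\infty)$. A single point gives Moser's function \cite{Moser}, and an interval gives a function used by Carleson and Chang \cite{CC}.

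\begin{proposition}\label{towers}
Let $\mu$ be a tower.
\begin{description}
\item[(i)] $|\mu(t)|\le\sqrt t$ for $t>0$, with equality only on $C$.
\item[(ii)] There is a finite signed measure $\nu$ on $C$ such that
\[
\ip{\mu}{w}=\int w\ud\nu\quad\text{for all }w\in H,\qquad \|\mu\|^2=\int\sqrt t\ud|\nu|.
\]
\item[(iii)] Let $C_-=\emptyset$. If $C=[a,\beta a]$, $\beta\ge1$, then $\|\mu\|^2=1+\frac14\log\beta$. If $C=\{\gamma^2,\gamma^4,\dots,\gamma^{2n}\}$, $\gamma>1$, then $\|\mu\|^2=1+(n-1)\frac{\gamma-1}{\gamma+1}$.
\end{description}
\end{proposition}

\begin{proof}
(i): The region $\{(t,y):y^2\le t\}$ is strictly convex. Off $C$, the graph of $\mu$ consists of chords of this region and a horizontal ray inside it.

(ii): Near any $t_0\in(0,\infty)\setminus C_-$, the function $\mu$ lies below an affine function that agrees with it at $t_0$. Take the tangent to $\sqrt t$ if $t_0\in C_+$, and $\mu$ itself otherwise. A continuous function with this property on an interval is concave. (If not, after subtracting a chord it has a negative minimum between two zeros, and the property fails at the leftmost minimum point.) Hence $\nu=-\mu''$ is a nonnegative measure off $C_-$. Likewise it is nonpositive off $C_+$. So $\nu$ is a finite measure on the compact set $C$, and $\mu\ud\nu=\sqrt t\ud|\nu|$. Integration by parts gives the first formula, and $w=\mu$ gives the second.

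(iii): The interval $[0,\min C]$ contributes $1$ to $\|\mu\|^2$, the set $C$ contributes $\int_C\frac{\mathrm dt}{4t}$, and a gap $(p,q)$ between points of $C$ contributes $(\sqrt q-\sqrt p)^2/(q-p)$.
\end{proof}

Throughout the paper $f:\R\to\R$ is continuous and satisfies
\begin{description}
\item[(f)] $f(0)=0$,\quad $yf(y)>0$ for large $|y|$,\quad $\displaystyle\lim_{|y|\to\infty}y^{-2}\log|f(y)|=4\pi$.
\end{description}
We set $F(y)=\int_0^yf$ and
\[
\Phi(u)=\int_\Omega F(u)\ud x,\qquad J(u)=\tfrac12\|u\|^2-\Phi(u),\qquad u\in H^1_0(\Omega).
\]
The functional \eqref{model} corresponds to $f(y)=ye^{4\pi y^2}$. By (f), for each $\theta\in(0,1)$ there is $M$ such that
\begin{equation}\label{growth}
e^{4\pi\theta^2y^2}\le F(y)+M,\qquad |f(y)|+|F(y)|\le Me^{4\pi y^2/\theta}\qquad(y\in\R).
\end{equation}
As usual, Trudinger's inequality \cite{Trudinger} implies that $\Phi$ is of class $C^1$. Since $F$ is bounded below, $\Phi$ is sequentially weakly lower semicontinuous by Fatou's lemma. A {\em critical sequence} at the level $c$ is a bounded sequence $u_k$ with $J(u_k)\to c$ and $J'(u_k)\to0$.

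\begin{remark}
The factor $\frac1{8\pi}$ of \cite{CT} is absorbed in $f$. The two conditions at infinity in {\rm(f)} follow from the hypotheses of $4\pi$-critical growth and {\rm(g1)} in \cite{CT}. We do not need {\rm(g0)}, {\rm(g2)} or differentiability of $f$. The condition $f(0)=0$ is implicit in \cite{CT}: the sequences in question converge weakly to $0$, which must therefore be a critical point.
\end{remark}

\section{Blow-up profiles}
Let $\bar u_z(r)$ be the mean of $u\in H^1_0(\Omega)$ over the circle $|x-z|=r$, and put
\[
P_{s,z}u(t)=\sqrt{\frac{2\pi}s}\,\big(\bar u_z(e^{-st})-\bar u_z(1)\big),\qquad P_s=P_{s,0}.
\]
In polar coordinates one sees that $\|P_{s,z}u\|\le\|u\|$ and
\begin{equation}\label{adjoint}
\ip{(T_sw)(\cdot-z)}{u}=\ip{w}{P_{s,z}u},\qquad w\in H.
\end{equation}
A {\em profile} of a bounded sequence $u_k$ is a weak limit in $H$, along a subsequence, of $P_{s_k,z_k}u_k$, where $s_k\to\infty$ and $z_k\in\bar\Omega$. This is the notion used in \cite{AT,CT}, written in terms of circular means.

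We need one estimate on each side of the threshold $\sqrt t$. Below it, the nonlinearity has a fixed integrable majorant. Indeed, let $\theta\in(0,1)$ and $x\in B\setminus\{0\}$, and suppose that $|w(t)|\le\theta\sqrt t$ at $t=\frac1s\log\frac1{|x|}$. Then \eqref{growth} gives
\begin{equation}\label{major}
|f(T_sw(x))|+|F(T_sw(x))|\le M|x|^{-2\theta},
\end{equation}
and the right side is in $L^p(B)$ for $1\le p<1/\theta$. In the other direction, a bound on $\Phi$ prevents the circular means from exceeding the threshold asymptotically.

\begin{lemma}\label{jensen}
For $K>0$ and $\theta\in(0,1)$ there is $M$ such that $\|u\|\le K$ and $\Phi(u)\le K$ imply
\[
|P_{s,z}u(t)|\le\theta^{-1}\sqrt t+Ms^{-1/2}\qquad\text{for all }s,t>0,\ z\in\bar\Omega.
\]
\end{lemma}

\begin{proof}
Let $0<r\le1$, and let $a$ be the mean of $u$ over the disk $D=\{|x-z|<r\}$. By Jensen's inequality and \eqref{growth},
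\[
\pi r^2e^{4\pi\theta^2a^2}\le\int_De^{4\pi\theta^2u^2}\ud x\le M.
\]
By the divergence theorem and the Cauchy--Schwarz inequality,
\[
|\bar u_z(r)-a|=\frac1{2\pi r^2}\Big|\int_D(x-z)\cdot\nabla u\ud x\Big|\le\|u\|.
\]
Hence $|\bar u_z(r)|\le\theta^{-1}(\frac1{2\pi}\log\frac1r)^{1/2}+M$. Apply this with $r=e^{-st}$ and $r=1$.
\end{proof}

The next theorem explains why one considers towers, but is not used in the construction. It is the radial case of \cite[Theorem 3.2]{CT}, and the proof follows the same plan.

\begin{theorem}\label{radial}
Let $\Omega=B$, let $u_k$ be a radial critical sequence, and suppose that $s_k\to\infty$ and $P_{s_k}u_k\rightharpoonup w\ne0$. Then $w$ is a tower.
\end{theorem}

\begin{proof}
The functions $w_k=P_{s_k}u_k$ converge to $w$ locally uniformly, and $u_k=T_{s_k}w_k$. Since $\Phi(u_k)$ is bounded, Lemma~\ref{jensen} gives $|w|\le\sqrt t$. Let $C_\pm=\{t>0:w(t)=\pm\sqrt t\}$ and $\varphi\in C_0^\infty((0,\infty)\setminus C)$. On the support of $\varphi$ we have $|w_k|\le\theta\sqrt t$ for some $\theta<1$ and all large $k$. Testing $J'(u_k)$ with $T_{s_k}\varphi$ and using \eqref{major}, we get
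\[
|\ip{w_k}{\varphi}|\le M\int_B|x|^{-2\theta}|T_{s_k}\varphi|\ud x+o(1)\to0,
\]
because $T_{s_k}\varphi$ is $O(\sqrt{s_k})$ and is supported in a disk of radius $e^{-s_kt_0}$, with $t_0>0$ fixed. Thus $w''=0$ off $C$. Finally $C\neq\emptyset$, since the only affine function in $H$ is $0$.
\end{proof}

\section{Critical sequences: arbitrary $C$}

\begin{lemma}\label{prox}
Let $U_k$ be bounded in $H^1_0(\Omega)$, with $U_k\to0$ a.e. Assume that
\begin{description}
\item[(a)] $\Phi(\theta U_k)\to0$ for every $\theta\in(0,1)$;
\item[(b)] $\limsup\ip{U_k}{u_k-U_k}\le0$ whenever $\|u_k\|$ and $\Phi(u_k)$ are bounded.
\end{description}
Then there are $u_k\in H^1_0(\Omega)$ with $\|u_k-U_k\|\to0$, $\Phi(u_k)\to0$ and $J'(u_k)\to0$.
\end{lemma}

\begin{proof}
We may assume that $yf(y)\ge0$ for all $y$, so that $\Phi\ge0$. Indeed, replacing $f(y)$ by $|f(y)|\operatorname{sign}y$ changes $f$ and $F$ by bounded continuous functions that vanish at $0$. It therefore changes $\Phi$ by a bounded amount, and it changes $\Phi$ and $\Phi'$ by $o(1)$ along sequences tending to $0$ in measure. Neither the hypotheses nor the conclusion are affected.

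The functional $E_k(u)=\frac12\|u-2U_k\|^2+\Phi(u)$ is coercive and sequentially weakly lower semicontinuous. Let $u_k$ be a minimizer. Then $\Phi'(u_k)=2U_k-u_k$, that is,
\begin{equation}\label{EL}
J'(u_k)=2(u_k-U_k).
\end{equation}
For $\theta\in(0,1)$, condition (a) gives
\[
E_k(u_k)\le E_k(\theta U_k)=\tfrac12(2-\theta)^2\|U_k\|^2+o(1).
\]
In particular, $\|u_k\|$ and $\Phi(u_k)$ are bounded. Writing $u_k-2U_k=(u_k-U_k)-U_k$ and expanding the square, we obtain
\[
\tfrac12\|u_k-U_k\|^2+\Phi(u_k)\le\ip{U_k}{u_k-U_k}+\tfrac12\big((2-\theta)^2-1\big)\|U_k\|^2+o(1).
\]
Let $k\to\infty$, using (b), and then let $\theta\to1$. Both terms on the left tend to $0$, and $J'(u_k)\to0$ by \eqref{EL}.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(f)}. For every tower $\mu$ and every sequence $s_k\to\infty$ there are $\psi_k\to0$ in $H^1_0(\Omega)$ such that $u_k=T_{s_k}\mu+\psi_k$ satisfies
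\begin{equation}\label{critical}
J(u_k)\to\tfrac12\|\mu\|^2,\qquad J'(u_k)\to0.
\end{equation}
This sequence has no convergent subsequence. Every level $c\ge\frac12$ occurs, with $C=C_+=[a,e^{8c-4}a]$ for any $a>0$. Every level $c\in(\frac12,\frac n2)$ also occurs with a set $C=C_+$ of exactly $n$ points.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{prox} to $U_k=T_{s_k}\mu$, which has norm $\|\mu\|$ and tends to $0$ a.e. Since $|\mu|\le\sqrt t$, condition (a) follows from \eqref{major} and dominated convergence. If $\|u_k\|$ and $\Phi(u_k)$ are bounded, then \eqref{adjoint}, Proposition~\ref{towers}(ii) and Lemma~\ref{jensen} give, for each $\theta\in(0,1)$,
\begin{equation}\label{pairing}
\ip{U_k}{u_k}=\int P_{s_k}u_k\ud\nu\le\theta^{-1}\int\sqrt t\ud|\nu|+o(1)=\theta^{-1}\|U_k\|^2+o(1).
\end{equation}
This proves (b), and the lemma yields \eqref{critical}. No subsequence converges, since $u_k\rightharpoonup0$ while $\|u_k\|\to\|\mu\|>0$. The levels are read off from Proposition~\ref{towers}(iii).
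\end{proof}

\section{Critical sequences: corrections small in $C^1$}
On the disk, \cite{CT} obtains radial corrections, and for finite $C$ their derivatives before dilation tend to $0$ uniformly. The same minimization, carried out in a stronger norm, gives this for every tower.

\begin{theorem}\label{smooth}
Let $\Omega=B$. In Theorem~\ref{main} one can take $\psi_k=T_{s_k}v_k$, where the functions $v_k\in C^1[0,\infty)$ are supported in a fixed compact interval $I\subset(0,\infty)$ and tend to $0$ in $C^1$. In particular, $T_1v_k\to0$ in $C^1(\bar B)$.
\end{theorem}

\begin{proof}
1. As before, we may assume that $yf(y)\ge0$. Choose compact neighborhoods $N_\pm\subset(0,\infty)$ of $C_\pm$ on which $\pm\mu>0$, and put $N=N_+\cup N_-$. By \eqref{little} and Proposition~\ref{towers}(i),
\begin{equation}\label{gap}
\sup_{t\in(0,\infty)\setminus N}|\mu(t)|/\sqrt t<1.
\end{equation}
Let $I$ contain $N$ in its interior, let $X=H^2_0(I)\subset H$, and fix $\eta\in X$ with $\eta=\pm1$ on $N_\pm$. Let $v_k$ minimize
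\[
G_k(v)=\tfrac12\|v\|_X^2-\ip{\mu}{v}+\Phi(T_{s_k}(\mu+v))
\]
over $X$, and put $u_k=T_{s_k}(\mu+v_k)$. For small $\epsilon>0$ we have $\sup_{t>0}|\mu-\epsilon\eta|/\sqrt t<1$, so \eqref{major} gives $\lim_kG_k(-\epsilon\eta)=O(\epsilon)$. Hence $\limsup G_k(v_k)\le0$, and $\|v_k\|_X$ and $\Phi(u_k)$ are bounded. By \eqref{pairing}, $\limsup\ip{\mu}{v_k}\le0$. It follows that $\Phi(u_k)\to0$ and that $v_k\to0$ in $X$, hence in $C^1$ and in $H$.

2. It remains to show that $J'(u_k)\to0$. For $\varphi\in H$, a change of variables gives
\[
\ip{J'(u_k)}{T_{s_k}\varphi}=\ip{v_k}{\varphi}+\int\varphi\ud\nu-\int_0^\infty n_k\varphi\ud t,
\]
where $n_k(t)=\sqrt{2\pi}\,s_k^{3/2}e^{-2s_kt}f(u_k(e^{-s_kt}))$. By \eqref{gap}, for large $k$ the bound \eqref{major} applies to $u_k$, with a fixed $\theta<1$, on the part of $B$ where $t\notin N$. Since $u_k\to0$ a.e., the $L^p$ norm of $f(u_k)$ on that part tends to $0$ for some $p>1$. By the Sobolev inequality, $\int_{t\notin N}n_k\varphi\ud t\to0$ uniformly for $\|\varphi\|\le1$.

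The equation $G_k'(v_k)=0$ now yields
\begin{equation}\label{weakstar}
\int_Nn_k\varphi\ud t\to\int\varphi\ud\nu
\end{equation}
for every $\varphi\in X$. For large $k$ we have $n_k\eta=|n_k|$ on $N$, so $n_k$ is bounded in $L^1(N)$. By density, \eqref{weakstar} holds for all continuous $\varphi$ on $N$, uniformly on uniformly bounded equicontinuous families. In particular it holds uniformly on the unit ball of $H$. Since $J'(u_k)$ is radial, we conclude that $J'(u_k)\to0$.
\end{proof}

\section{Structure of Palais--Smale sequences}
By Theorems~\ref{radial} and \ref{smooth}, the nonzero profiles at the origin of radial critical sequences on $B$ are exactly the towers. Theorems 3.2 and 6.1 of \cite{CT} describe profiles as towers with no symmetry assumption. Some restriction is needed there, because two peaks may approach each other and share their lower part. Lemma~\ref{prox} turns this picture into an example.

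\begin{theorem}
Assume {\rm(f)} and let $\bar B\subset\Omega$. For every $c\in(\frac12,1)$ there is a critical sequence at the level $c$ that has a nonzero profile, but has no tower as a profile for any choice of centers and scales.
\end{theorem}

\begin{proof}
1. Write $c=1/(1+\tau)$ with $0<\tau<1$, and note that $2c\sqrt\tau<1$. Let $m(t)=\min\{t,1\}$, $z_k^0=0$ and $z_k^1=(e^{-k\tau},0)$. For large $k$ put
\[
V_k^i=(T_km)(\cdot-z_k^i),\qquad U_k=c\,(V_k^0+V_k^1).
\]
If $d=|z-z_k^i|$, the mean of $\min\{\log\frac1{|x-z_k^i|},k\}$ over $|x-z|=r$ is at least $\min\{\log\frac1{r+d},k\}$. By the mean value formula for the logarithm, it is at most $\min\{\log\frac1{\max\{r,d\}},k\}$. Hence, uniformly in $s,t>0$ and $z\in\bar\Omega$,
\begin{equation}\label{means}
P_{s,z}V_k^i(t)=\frac{\min\{st,k\alpha_i\}+O(1)}{\sqrt{sk}},\qquad
\alpha_i=\min\Big\{1,\frac1k\log^+\frac1{|z-z_k^i|}\Big\}.
\end{equation}

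2. By \eqref{adjoint}, $\ip{V_k^i}{u}=P_{k,z_k^i}u(1)$. So $\ip{V_k^0}{V_k^1}\to\tau$ and $\|U_k\|^2\to2c$. If $\|u_k\|$ and $\Phi(u_k)$ are bounded, Lemma~\ref{jensen} gives $\limsup\ip{U_k}{u_k}\le2c$. This is condition (b) of Lemma~\ref{prox}.

The function $w(t)=c(\min\{t,1\}+\min\{t,\tau\})$ satisfies $w\le\sqrt t$, since $w(\tau)<\sqrt\tau$ and $w(1)=1$. Given $x$, let $z_k^i$ be the nearer center. The other is at distance at least $\frac12e^{-k\tau}$ from $x$, so
\[
0\le U_k(x)\le T_kw(x-z_k^i)+1\le\Big(\frac1{2\pi}\log^+\frac1{|x-z_k^i|}\Big)^{1/2}+1.
\]
By \eqref{growth}, $F(\theta U_k)$ is bounded in $L^p(\Omega)$ for $1<p<1/\theta$. Since $U_k\to0$ a.e., condition (a) follows. Lemma~\ref{prox} gives a critical sequence at the level $c$ with the same profiles as $U_k$. By \eqref{means} with $s=k$ and $z=0$, one of them is $w\ne0$.

3. Take any $z_k\in\bar\Omega$ and $s_k\to\infty$. Along a subsequence, $s_k/k\to\lambda\in[0,\infty]$, and the numbers in \eqref{means} converge to limits $\alpha_0,\alpha_1\in[0,1]$ with $\beta=\min\{\alpha_0,\alpha_1\}\le\tau$. If $\lambda=0$ or $\lambda=\infty$, the profile is $0$. Otherwise it is $\lambda^{-1/2}W(\lambda t)$, where
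\[
W(t)=c\,(\min\{t,\alpha_0\}+\min\{t,\alpha_1\}),
\]
and it is a tower only if $W$ is. If $\beta=0$, then $0\le W(t)<\sqrt t$ for all $t>0$. If $\beta>0$, then $W$ has a corner at $\beta$, where $0<W(\beta)=2c\beta<\sqrt\beta$. In neither case is $W$ a tower.
\end{proof}

\end{document}
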